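\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}{Convention}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Isom}{Isom}
\newcommand{\w}{\widetilde}
\newcommand{\HH}{\mathscr H}
\newcommand{\gp}[3]{\langle #1|#2\rangle_{#3}}

\begin{document}

\title{A short proof of Tukia's isomorphism theorem in CAT($-1$) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das, Simmons, and Urba\'nski ('16) carried Tukia's ('85) isomorphism theorem over to geometrically finite groups acting on CAT($-1$) spaces. Under growth conditions on the parabolic subgroups, they showed that a type-preserving isomorphism induces a homeomorphism, respectively a quasisymmetric homeomorphism, of limit sets. We give a short proof of both assertions, starting from the definition of geometrical finiteness. A single geometric series, in the style of Floyd, compares distances between geodesics in the two spaces. Summing it once gives the homeomorphism, and summing it twice gives quasisymmetry. No map is extended into the cusps, and we use neither the Morse lemma nor the boundary extension theorem for quasi-isometries.
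\end{abstract}

\maketitle

\section{Introduction}

Tukia \cite[Theorem 3.3]{Tukia} proved that the limit sets of two geometrically finite groups of isometries of finite-dimensional real hyperbolic spaces are equivariantly quasisymmetric as soon as the groups admit a type-preserving isomorphism. Das, Simmons, and Urba\'nski \cite{DSUTukia} showed that this can fail in variable curvature, and found conditions on the parabolic subgroups under which it holds in all CAT($-1$) spaces. The purpose of this note is to prove their theorem, in its full generality, by a more elementary method.

\begin{convention}
We write $A\lesssim_+B$, $A\lesssim_\times B$, and $A\lesssim_{+,\times}B$ for the inequalities $A\le B+C$, $A\le CB$, and $A\le CB+C$, and we write $\asymp$ when an inequality holds in both directions. The constant $C>0$ may depend on the groups and their actions, but never on the points or group elements being compared.
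\end{convention}

\begin{convention}
Every space has a basepoint $o$, and $\|x\|=d(o,x)$. Inside a metric expression, an isometry $g$ stands for the point $g(o)$; for instance $\|g\|=d(o,g(o))$. Finally, $A\vee B=\max(A,B)$.
\end{convention}

\subsection{Geometrically finite groups}
We use the same definition as \cite{DSUTukia}. It comes from \cite[Definition 12.4.1]{DSU}, and extends those of Bowditch and Roblin (see \cite{Roblin}) to spaces that need not be proper.

\begin{definition}\label{defGF}
Let $X$ be a CAT($-1$) space. Call $G\le\Isom(X)$ \emph{strongly discrete} if each set $\{g\in G:\|g\|\le\rho\}$ is finite. Such a group is \emph{geometrically finite} if there are a $G$-invariant family $\HH$ of pairwise disjoint horoballs, a basepoint $o\notin\bigcup\HH$, and a number $\sigma>0$ such that
\begin{itemize}
\item[(I)] $\HH_\rho:=\{H\in\HH:d(o,H)\le\rho\}$ is finite for every $\rho>0$, and
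\item[(II)] the closure in $X$ of the union of all geodesics between points of $G(o)$ lies in $G(B(o,\sigma))\cup\bigcup\HH$.
\end{itemize}
\end{definition}

Neither $G$ nor its parabolic subgroups are assumed to be finitely generated.

\subsection{Main result}
An isomorphism is \emph{type-preserving} if it respects the division of isometries into elliptic, parabolic, and loxodromic ones. A homeomorphism $\phi:(Z,D)\to(\w Z,\w D)$ is \emph{quasisymmetric} if, for some increasing homeomorphism $f$ of $(0,\infty)$,
\[
\frac{\w D(\phi(\zeta),\phi(\eta))}{\w D(\phi(\zeta),\phi(\xi))}\le f\left(\frac{D(\zeta,\eta)}{D(\zeta,\xi)}\right)\qquad\text{whenever }\zeta\ne\xi,\eta.
\]
Limit sets carry the visual metrics recalled in Section \ref{secbackground}, and $G_p$ denotes the stabilizer of $p$ in $G$.

\begin{theorem}[Das--Simmons--Urba\'nski \cite{DSUTukia}]\label{main}
Suppose that $G\le\Isom(X)$ and $\w G\le\Isom(\w X)$ are geometrically finite, where $X$ and $\w X$ are CAT($-1$) spaces or, more generally, uniquely geodesic strongly hyperbolic spaces. Let $\Lambda$ and $\w\Lambda$ be their limit sets, let $\Phi:G\to\w G$ be a type-preserving isomorphism, and let $P$ consist of one point from each $G$-orbit of parabolic points.
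\begin{itemize}
\item[(i)] Assume that
\begin{equation}\label{weak}
\|\Phi(h)\|\asymp_{+,\times}\|h\|\qquad(h\in G_p)
\end{equation}
for each $p\in P$. Then $\Phi$ induces an equivariant homeomorphism $\phi:\Lambda\to\w\Lambda$.
\item[(ii)] Assume that each $p\in P$ has a constant $\alpha_p>0$ with
\begin{equation}\label{strong}
\|\Phi(h)\|\asymp_+\alpha_p\|h\|\qquad(h\in G_p).
\end{equation}
Then $\phi$ is quasisymmetric.
\end{itemize}
\end{theorem}

The implied constants in \eqref{weak} and \eqref{strong} may depend on $p$; we will see that $P$ is finite. Moving the basepoints affects neither the hypotheses nor the conclusions, so we take them to be those of Definition \ref{defGF}. The proof also shows that $\phi$ is bi-H\"older in case (i), and that one can take $f(r)=e^K(r^K\vee r^{1/K})$ for some $K\ge 1$ in case (ii).

The proof in \cite{DSUTukia} starts from a relative Milnor--Schwarz theorem \cite[Theorem 12.4.14]{DSU} and then divides into two unrelated arguments. For (i), certain broken geodesics are shown to be quasigeodesics, and the Morse lemma is applied to them. For (ii), the orbit map is extended into the cusps, the extension is shown to give a quasi-isometry of quasiconvex cores, and \cite[Theorem 6.5]{BonkSchramm} is applied to it. The technique of extending into the cusps goes back to Cannon--Cooper \cite{CannonCooper} and Schwartz \cite{Schwartz}. It also underlies the related results of Groff \cite{Groff}, Healy--Hruska \cite{HealyHruska}, and Mackay--Sisto \cite{MackaySisto} on relatively hyperbolic groups; the ``snowflake on peripherals'' condition of \cite{MackaySisto} is the counterpart of \eqref{strong}.

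We work instead with the distance $\Delta(x,y;u,v)$ between the geodesics $[x,y]$ and $[u,v]$, for $x,y,u,v\in G$. Any such geodesic can be cut into \emph{links}, which are either bounded steps or excursions into a single cusp. The distance between two links is easy to estimate: for links in the same cusp one uses \eqref{strong}, and for all other pairs one uses the disjointness of the horoballs. A geometric series then passes from links to arbitrary geodesics, one variable at a time. Taking $u=v=e$ gives (i), and letting both geodesics vary gives (ii).

\begin{remark}
The idea of summing visual distances along a path in the group is Floyd's \cite{Floyd}; see \cite{Gerasimov} for its development in relatively hyperbolic groups. Reading $\Delta$ as a logarithmic cross-ratio is standard \cite{Paulin}, as is deducing quasisymmetry from a linear bound on that quantity \cite{BonkSchramm,BuyaloSchroeder}. Lemmas \ref{lemcusps}, \ref{lemchain}, and \ref{lemqi} are versions of known facts (cf.\ \cite[\S12]{DSU}), and we prove them here so that no structure theory of geometrically finite groups is assumed. What appears to be new is the use of Floyd's sum with a geodesic in place of the basepoint, and in each of the two variables. This is what removes the need to map the cusps.
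\end{remark}

\textbf{Outline.} Section \ref{secbackground} lists the three general facts about hyperbolic spaces that we quote, labeled (F1)--(F3), and derives a few formulas from them. Theorem \ref{main} is proved in Section \ref{secproof}. The Appendix, which is not needed for that proof, shows by the same method that hypothesis \eqref{weak} can be deleted from part (i).

\section{Background}\label{secbackground}

\subsection{Strongly hyperbolic spaces}
Let $\gp xyw=\frac12[d(w,x)+d(w,y)-d(x,y)]$ be the Gromov product. A metric space $X$ is \emph{strongly hyperbolic} if
\begin{equation}\label{SH}
e^{-\gp xzw}\le e^{-\gp xyw}+e^{-\gp yzw}\qquad(x,y,z,w\in X).
\end{equation}
This implies Gromov's inequality $\gp xzw\gtrsim_+\min(\gp xyw,\gp yzw)$. The boundary $\partial X$ consists of the sequences $(x_n)$ with $\gp{x_m}{x_n}o\to\infty$, where $(x_n)$ and $(y_n)$ are identified if $\gp{x_n}{y_n}o\to\infty$. The \emph{limit set} of a group is the set of points of $\partial X$ represented by sequences in the orbit of $o$.

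\begin{itemize}
\item[(F1)] CAT($-1$) spaces are strongly hyperbolic. In a strongly hyperbolic space the Gromov product extends continuously to $X\cup\partial X$, and $D(\xi,\eta)=e^{-\gp\xi\eta o}$ is a metric on $\partial X$, the \emph{visual metric} \cite[Theorems 4.2 and 5.1]{NicaSpakula}.
\end{itemize}

From now on $X$ is strongly hyperbolic and uniquely geodesic, and $[x,y]$ is the geodesic from $x$ to $y$.

\subsection{The distance between two geodesics}
\begin{itemize}
\item[(F2)] For all $x,y,w\in X$ we have $\gp xyw\le d(w,[x,y])\lesssim_+\gp xyw$ \cite[\S III.H.1]{BH}.
\end{itemize}

\begin{lemma}\label{lemdist}
For all $x,y,u,v\in X$,
\[
d([x,y],[u,v])\asymp_+0\vee\tfrac12\big[d(x,u)+d(y,v)-d(x,y)-d(u,v)\big].
\]
In particular, moving the four endpoints by a bounded amount changes the left-hand side by a bounded amount.
\end{lemma}
\begin{proof}
Let $T=\frac12[d(x,u)+d(y,v)-d(x,y)-d(u,v)]$. For $w\in[u,v]$ we have $\gp uvw=0$, and hence
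\[
T=\gp xyw-\gp xuw-\gp yvw.
\]
Thus $T\le\gp xyw\le d(w,[x,y])$, which gives $\gtrsim_+$. For the converse, use the intermediate value theorem to choose $w\in[u,v]$ with $\gp xuw=\gp xvw$. By Gromov's inequality, both of these products are bounded, and therefore so is one of $\gp xyw$ and $\gp yvw$. In either case $\gp xyw\lesssim_+0\vee T$, and (F2) finishes the proof.
\end{proof}

\begin{corollary}\label{cordiv}
There is a constant $C_0$ with the following property. If $\gamma:[0,L]\to X$ and $S$ are geodesics at distance $\Delta>C_0$ from each other, and $d(\gamma(s),S)=\Delta$, then
\[
d(\gamma(t),S)\gtrsim_+\Delta+|t-s|\qquad(0\le t\le L).
\]
\end{corollary}
\begin{proof}
Let $C_0$ be the implied constant of Lemma \ref{lemdist}, and let $u,v\in S$ be nearest to $\gamma(t),\gamma(s)$, respectively. The lemma, applied to the subsegments $[\gamma(t),\gamma(s)]$ and $[u,v]$, gives
\[
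0<\Delta-C_0\le\tfrac12\big[d(\gamma(t),S)+\Delta-|t-s|\big].\qedhere
\]
\end{proof}

\subsection{Horoballs}
For $\xi\in\partial X$, the \emph{Busemann function}
\[
\beta_\xi(x)=\lim_{w\to\xi}\big(\|w\|-d(w,x)\big)=2\gp x\xi o-\|x\|
\]
is $1$-Lipschitz. If an isometry $g$ fixes $\xi$, then $\beta_\xi\circ g=\beta_\xi+\beta_\xi(g(o))$. A \emph{horoball} with \emph{center} $\xi$ is a set $\{\beta_\xi>t\}$, where $t\in\mathbb R$. It is open, and $\xi$ is the only point of $\partial X$ in its closure. Put
\[
m_\xi(x,y)=d(x,y)+\beta_\xi(x)+\beta_\xi(y)=\lim_{w\to\xi}2\big(\|w\|-\gp xyw\big).
\]
Letting $w\to\xi$ in Gromov's inequality yields
\begin{equation}\label{ultra}
m_\xi(x,y)\lesssim_+m_\xi(x,z)\vee m_\xi(z,y).
\end{equation}
If $\beta_\xi(x)=\beta_\xi(y)=0$ and $z\in[x,y]$, this reads $d(x,y)\lesssim_+\beta_\xi(z)+(d(x,z)\vee d(z,y))$. Together with the Lipschitz bound, it gives
\begin{equation}\label{depth}
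\beta_\xi(z)\asymp_+d(z,\{x,y\}).
\end{equation}

\subsection{Parabolic groups}
A group $K\le\Isom(X)$ is \emph{parabolic} if $K(o)$ is unbounded and $K$ fixes a point $p\in\partial X$ and preserves $\beta_p$. (The last condition says that all metric derivatives at $p$ equal $1$.) A \emph{parabolic point} of $G$ is a point of $\partial X$ whose stabilizer in $G$ is parabolic. We quote Gromov's classification \cite{Gromov} in the following form; see \cite[\S6, especially Theorems 6.1.4 and 6.2.3]{DSU}.

\begin{itemize}
\item[(F3)] Each isometry is of exactly one of the types elliptic, parabolic, and loxodromic. A group with unbounded orbits is parabolic if and only if it contains no loxodromic isometry, and it then has exactly one fixed point in $\partial X$.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{secproof}

Horoballs are open and geodesics are connected. So condition (II) has the following consequence, which we use repeatedly:
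\begin{itemize}
\item[(II$'$)] If every point of a subsegment of $[x,y]$, where $x,y\in G$, is at distance greater than $\sigma$ from $G(o)$, then that subsegment lies in a single member of $\HH$.
\end{itemize}
Note also that $G(o)$ misses every member of $\HH$.

\subsection{Cusps and links}
We first check that the two actions have the same cusps.

\begin{lemma}\label{lemcusps}
\mbox{}
\begin{itemize}
\item[(i)] If $\xi$ is the center of some $H\in\HH$, then $G_\xi$ preserves $\beta_\xi$. Hence either $G_\xi$ is finite or $\xi$ is a parabolic point.
\item[(ii)] The fixed point of a parabolic subgroup $K\le G$ is the center of some $H\in\HH$ with $d(G(o),H)\le\sigma$. Hence it is a parabolic point of $G$, and $P$ is finite.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $g\in G_\xi$. Since $G(o)$ misses $H$, the numbers $\beta_\xi(g^n(o))=n\beta_\xi(g(o))$, $n\in\mathbb Z$, are bounded above. So $\beta_\xi(g(o))=0$.

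(ii) Let $p$ be the fixed point. Take $h\in K$ and $z\in[o,h(o)]$ with $t:=\|z\|\le\|h\|/2$. Then $\beta_p(z)\asymp_+t$ by \eqref{depth}. For $k\in K$ with $\|k\|\le2t$, the three numbers $m_p(z,o)$, $m_p(o,k(o))$, $m_p(k(o),k(z))$ are at most $2t$. So \eqref{ultra} gives $m_p(z,k(z))\lesssim_+2t$, that is, $d(z,k(z))\lesssim_+0$. If $z$ is within $\sigma$ of some $g(o)$, it follows that $\|g^{-1}kg\|\lesssim_+0$ for all these $k$, and strong discreteness bounds their number. As $K$ is infinite, this forces $t<T$ for a constant $T$ independent of $h$.

By (II$'$), whenever $\|h\|\ge2T$, the part of $[o,h(o)]$ where $T\le t\le\|h\|/2$ lies in a member of $\HH_T$. By (I), the same horoball $H$ occurs for infinitely many $h$. The midpoints $z$ of the corresponding geodesics lie in $H$ and satisfy $\gp zpo\asymp_+\|h\|/2\to\infty$, so $p$ is the center of $H$. Finally, these geodesics meet the boundary of $H$ in $X$. A point of that boundary belongs to no member of $\HH$, so it is within $\sigma$ of $G(o)$. The last sentence of (ii) now follows from (i) and the finiteness of $\HH_\sigma$.
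\end{proof}

Let $p$ be a parabolic point of $G$. The group $\Phi(G_p)$ is infinite and has no loxodromic element, so it is parabolic by (F3). By Lemma \ref{lemcusps}, its fixed point $\w p$ is a parabolic point of $\w G$. Likewise $\Phi^{-1}(\w G_{\w p})$ is parabolic, and since it contains $G_p$, its fixed point is $p$. Therefore $\Phi(G_p)=\w G_{\w p}$, and $p\mapsto\w p$ is an equivariant bijection between the two sets of parabolic points. In particular, the hypotheses of Theorem \ref{main} are symmetric in $G$ and $\w G$. We regard $G$ as acting on both spaces, and write $\w x=\Phi(x)(\w o)$ for $x\in G$.

\begin{definition}
Fix a finite set $F=F^{-1}\subset G$ containing the identity $e$. A pair $(a,b)\in G\times G$ is a \emph{short link} if $a^{-1}b\in F$. It is a \emph{long link} if it is not short and $a,b$ lie in a common coset $gG_p$ with $p\in P$. A \emph{chain} is a finite sequence in $G$ whose consecutive terms form links.
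\end{definition}

\begin{lemma}\label{lemchain}
If $F$ is large enough, the following holds. Let $x,y\in G$, and let $\gamma:[0,L]\to X$ parametrize $[x,y]$. Then there are a chain $x=x_0,\ldots,x_n=y$ and times $0=t_0\le\cdots\le t_n=L$ such that
\begin{itemize}
\item[(a)] $d(x_k,\gamma(t_k))\lesssim_+0$ for all $k$, and
\item[(b)] $\#\{k:|t_k-s|\le r\}\lesssim_\times1+r$ for all $s\in\mathbb R$ and $r\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\rho=\sigma+1$. Choose a representative of each $G$-orbit in $\HH$. By Lemma \ref{lemcusps}(i), we can arrange that each representative is either centered in $P$ or has finite stabilizer. Put into $F$ all $g$ with $\|g\|\le2\rho+1$. For each of the finitely many $H\in\HH_\rho$, also put into $F$ an element carrying the representative of $H$ to $H$, and the stabilizer of that representative if it is finite.

If $L=0$, then $(x,y)$ is a short link, so assume $L>0$. Call $t\in[0,L]$ \emph{marked} if $t\in\mathbb Z\cup\{L\}$ and $d(g_t,\gamma(t))\le\rho$ for some $g_t\in G$. Take $g_0=x$ and $g_L=y$. Let $s<t$ be consecutive marked times. If $t-s\le1$, then $(g_s,g_t)$ is a short link. Otherwise, every time in $[s,t]$ is within $1$ of an unmarked integer, so by (II$'$) the segment $\gamma([s,t])$ lies in some $H\in\HH$. Then $g_s^{-1}(H)$ and $g_t^{-1}(H)$ belong to $\HH_\rho$. Hence $H=g_sf(H_0)=g_tf'(H_0)$, where $H_0$ is the representative of $H$ and $f,f'\in F$. Since $(g_sf)^{-1}g_tf'$ stabilizes $H_0$, the sequence
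\[
g_s,\quad g_sf,\quad g_tf',\quad g_t
\]
is a chain, and we assign it the times $s,s,t,t$. Concatenating these chains gives (a). Each marked time is used at most three times, which gives (b).
\end{proof}

Fix $F$ so that Lemma \ref{lemchain} holds in both $X$ and $\w X$. The two actions then have the same links.

\begin{lemma}\label{lemqi}
If \eqref{weak} holds, then $d(\w x,\w y)\asymp_{+,\times}d(x,y)$ for all $x,y\in G$.
\end{lemma}
\begin{proof}
For links this follows from \eqref{weak}, as $F$ and $P$ are finite. In general, Lemma \ref{lemchain} gives
\[
d(\w x,\w y)\le\sum_{k=1}^nd(\w x_{k-1},\w x_k)\lesssim_\times\sum_{k=1}^n(1+t_k-t_{k-1})=n+L\lesssim_\times1+d(x,y).
\]
The reverse inequality follows by symmetry.
\end{proof}

\subsection{From links to geodesics}
For $x,y,u,v\in G$, put
\[
\Delta(x,y;u,v)=d([x,y],[u,v]),\qquad\w\Delta(x,y;u,v)=d([\w x,\w y],[\w u,\w v]).
\]

\begin{lemma}\label{lemlinks}
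Let $(a,b)$ and $(u,v)$ be links. Unless both are long and lie in a common coset $gG_p$ with $p\in P$, we have
\[
\Delta(a,b;u,v)\le d(\{a,b\},\{u,v\})\lesssim_+3\Delta(a,b;u,v),
\]
and similarly in $\w X$.
\end{lemma}
\begin{proof}
The first inequality is trivial. To each coset $gG_p$ attach the member of $\HH$ centered at $g(p)$. Distinct cosets receive disjoint horoballs. If $(a,b)$ is a long link in a coset with horoball $H$, then
\begin{equation}\label{inside}
d(z,\{a,b\})\lesssim_+d(z,X\setminus H)\qquad(z\in[a,b]).
\end{equation}
Indeed, after translating we may assume that $a,b\in G_p$. Then \eqref{inside} follows from \eqref{depth}, because $\beta_p$ is $1$-Lipschitz and bounded above on $X\setminus H$.

Let $z\in[a,b]$ and $w\in[u,v]$. We claim that $d(z,\{a,b\})\lesssim_+d(z,w)$. This is clear if $(a,b)$ is short, so suppose that it is long, with horoball $H$. By \eqref{inside} applied to $(u,v)$, either $w$ is within a bounded distance of $\{u,v\}$, or $(u,v)$ is long and $w$ lies in its horoball. In both cases $w$ is within a bounded distance of $X\setminus H$, and the claim follows from \eqref{inside}. In the same way $d(w,\{u,v\})\lesssim_+d(z,w)$. Thus $d(\{a,b\},\{u,v\})\lesssim_+3d(z,w)$.
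\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lemsum}
Given $c,C>0$, there is $C'>0$ with the following property. Let $u,v\in G$, and suppose that
\[
\w\Delta(a,b;u,v)\ge c\,\Delta(a,b;u,v)-C\quad\text{for all links }(a,b).
\]
Then
\[
\w\Delta(x,y;u,v)\ge c\,\Delta(x,y;u,v)-C'\quad\text{for all }x,y\in G.
\]
\end{lemma}
\begin{proof}
In this proof the implied constants may also depend on $c$ and $C$. Write $\Delta=\Delta(x,y;u,v)$. Since $\w\Delta\ge0$, we may assume that $\Delta>C_0$. Take $\gamma$, $x_k$, and $t_k$ from Lemma \ref{lemchain}. Let $\gamma(s)$ be a point of $[x,y]$ nearest to $[u,v]$, and let $r_k$ be the distance from $s$ to the interval $[t_{k-1},t_k]$. By Lemma \ref{lemchain}(a), Lemma \ref{lemdist}, and Corollary \ref{cordiv},
\[
\Delta(x_{k-1},x_k;u,v)\asymp_+d\big(\gamma([t_{k-1},t_k]),[u,v]\big)\gtrsim_+\Delta+r_k.
\]
By Lemma \ref{lemchain}(b), we have $\#\{k:r_k\le r\}\lesssim_\times1+r$, so $\sum_ke^{-cr_k}\lesssim_\times1$. Now let $w\in[\w u,\w v]$. Using (F2), the triangle inequality \eqref{SH} in $\w X$, and the hypothesis, we obtain
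\begin{align*}
e^{-d(w,[\w x,\w y])}\le e^{-\gp{\w x}{\w y}w}
&\le\sum_{k=1}^ne^{-\gp{\w x_{k-1}}{\w x_k}w}
\lesssim_\times\sum_{k=1}^ne^{-\w\Delta(x_{k-1},x_k;u,v)}\\
&\lesssim_\times\sum_{k=1}^ne^{-c(\Delta+r_k)}\lesssim_\times e^{-c\Delta}.
\end{align*}
Taking $w$ nearest to $[\w x,\w y]$ completes the proof.
\end{proof}

\subsection{Completion of the proof assuming \eqref{weak}}
The pair $(e,e)$ is a short link. So Lemmas \ref{lemqi} and \ref{lemlinks} give $\w\Delta(a,b;e,e)\asymp_{+,\times}\Delta(a,b;e,e)$ for all links $(a,b)$. By Lemma \ref{lemsum} and symmetry, the same is true of all pairs in $G$. In view of (F2), this says that
\begin{equation}\label{holder}
\gp{\w x}{\w y}{\w o}\asymp_{+,\times}\gp xyo\qquad(x,y\in G).
\end{equation}
Hence a sequence $(x_n)$ in $G$ represents a point of $\Lambda$ exactly when $(\w x_n)$ represents a point of $\w\Lambda$, and two such sequences are identified in $X$ exactly when they are identified in $\w X$. The rule $\phi(\lim x_n)=\lim\w x_n$ therefore defines an equivariant bijection $\phi:\Lambda\to\w\Lambda$. Passing to the limit in \eqref{holder} shows that $\phi$ and $\phi^{-1}$ are H\"older continuous. This proves Theorem \ref{main}(i). \qed

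\subsection{Completion of the proof assuming \eqref{strong}}
Note that \eqref{strong} implies \eqref{weak}. We claim that
\begin{equation}\label{cross}
\w\Delta(x,y;u,v)\asymp_{+,\times}\Delta(x,y;u,v)\qquad(x,y,u,v\in G).
\end{equation}
Suppose first that $(x,y)$ and $(u,v)$ are links. If all four elements lie in one coset $gG_p$, then by \eqref{strong} their mutual distances in $\w X$ are $\alpha_p$ times those in $X$, up to a bounded error. So $\w\Delta\asymp_+\alpha_p\Delta$ by Lemma \ref{lemdist}. If they do not, then \eqref{cross} follows from Lemmas \ref{lemqi} and \ref{lemlinks}.

Lemma \ref{lemsum} now gives the inequality $\gtrsim_{+,\times}$ in \eqref{cross} whenever $(u,v)$ is a link and $(x,y)$ is arbitrary. Both sides of \eqref{cross} are unchanged when the two pairs are exchanged, so a second application of Lemma \ref{lemsum} gives this inequality for all quadruples. The reverse inequality follows by symmetry, and \eqref{cross} is proved.

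By Lemma \ref{lemdist}, for $x,y,z\in G$ we have
\[
\Delta(z,x;y,e)\asymp_+0\vee\big(\gp zxo-\gp zyo\big),
\]
and similarly in $\w X$. Let $x,y,z$ tend to $\xi,\eta,\zeta\in\Lambda$, where $\zeta\ne\xi,\eta$, and put
\[
r=\frac{D(\zeta,\eta)}{D(\zeta,\xi)},\qquad\w r=\frac{\w D(\phi(\zeta),\phi(\eta))}{\w D(\phi(\zeta),\phi(\xi))}.
\]
In the limit, \eqref{cross} becomes $\log^+\w r\asymp_{+,\times}\log^+r$, where $\log^+=0\vee\log$. Exchanging $\xi$ and $\eta$ gives $\log^+(1/\w r)\asymp_{+,\times}\log^+(1/r)$. So for some constant $K\ge1$,
\[
\log\w r=\log^+\w r-\log^+(1/\w r)\le K\log^+r-K^{-1}\log^+(1/r)+K.
\]
That is, $\w r\le e^K(r^K\vee r^{1/K})$. This proves Theorem \ref{main}(ii). \qed

\appendix
\section{The homeomorphism without a growth condition}

When the maximal parabolic subgroups are finitely generated, the appendix of \cite{DSUTukia} removes hypothesis \eqref{weak} from Theorem \ref{main}(i) by appealing to Yaman's theorem \cite{Yaman} and the uniqueness of the relative boundary \cite{Bowditch}. Gerasimov and Potyagailo \cite{GP} later treated the comparison of relatively hyperbolic convergence actions independently of any finite generation assumption. So the next statement should not be considered new, but the lemmas above give it a direct proof.

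\begin{theorem}
The conclusion of Theorem \ref{main}(i) holds without hypothesis \eqref{weak}.
\end{theorem}
\begin{proof}
Lemmas \ref{lemcusps}, \ref{lemchain}, and \ref{lemlinks} do not use \eqref{weak}. Let $y_0,\ldots,y_m$ be any chain, and let $u\in G$. By \eqref{SH}, (F2), and Lemma \ref{lemlinks} applied with the short link $(u,u)$,
\begin{equation}\label{floyd}
e^{-\gp{y_0}{y_m}u}\lesssim_\times\sum_{l=0}^me^{-d(u,y_l)/3},
\end{equation}
and similarly in $\w X$.

Fix $x,y\in G$, and let $x_0,\ldots,x_n$ be the chain given by Lemma \ref{lemchain} in $X$. We claim that
\begin{equation}\label{escape}
k-j\lesssim_{+,\times}d(\w x_j,\w x_k)\qquad(0\le j\le k\le n).
\end{equation}
Lemma \ref{lemchain} in $\w X$ provides a chain $y_0,\ldots,y_m$ from $x_j$ to $x_k$ with $m\lesssim_{+,\times}d(\w x_j,\w x_k)$. For $j\le i\le k$, the product $\gp{x_j}{x_k}{x_i}$ is bounded by Lemma \ref{lemchain}(a). So \eqref{floyd} gives $1\lesssim_\times\sum_le^{-d(x_i,y_l)/3}$. Sum this over $i$. By Lemma \ref{lemchain}, a ball of radius $r$ in $X$ contains $x_i$ for $\lesssim_\times1+r$ indices $i$, so each $l$ contributes a bounded amount. Thus $k-j\lesssim_\times m+1$, which proves \eqref{escape}.

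By \eqref{escape}, we have $\#\{k:\|\w x_k\|\le r\}\lesssim_\times1+r$. Put $R=\min_k\|\w x_k\|$. Then \eqref{floyd} in $\w X$ gives
\[
e^{-\gp{\w x}{\w y}{\w o}}\lesssim_\times e^{-R/6}\sum_{k=0}^ne^{-\|\w x_k\|/6}\lesssim_\times e^{-R/6}.
\]
On the other hand, $\|x_k\|\gtrsim_+\gp xyo$ for every $k$, by Lemma \ref{lemchain}(a) and (F2). Since $\w G$ is strongly discrete, $R$ therefore tends to infinity, uniformly in $x$ and $y$, as $\gp xyo\to\infty$. Hence so does $\gp{\w x}{\w y}{\w o}$. The converse holds by symmetry. It follows that $\phi(\lim x_n)=\lim\w x_n$ defines an equivariant bijection $\Lambda\to\w\Lambda$, and that $\phi$ and $\phi^{-1}$ are uniformly continuous.
\end{proof}

\end{document}
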